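\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{notation}{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\fH}{\mathfrak H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\II}{\mathrm{II}}
\numberwithin{equation}{section}

\title[Optimal isometric embeddings]{Existence, non-existence and non-uniqueness\\ of optimal isometric embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Wang--Yau mass of a surface in spacetime is the infimum of an energy over isometric embeddings into Minkowski space. Chen, Wang and Yau asked whether critical points of this energy can be found and whether they minimize it. We study both questions for surfaces of arbitrary size. For surfaces enclosing a ball or a black hole, and outside a pp-wave type exception, we prove that minimizing sequences and critical points are precompact. In axial symmetry we obtain a smooth critical point. Without symmetry, every such surface is $C^1$-close to surfaces having no critical point with convex shadow. We also show that every curved time-symmetric slice of non-negative scalar curvature contains surfaces with several critical points, and surfaces whose Wang--Yau mass is an arbitrarily small fraction of their Brown--York mass. Finally, we disprove the expectation that axially symmetric data are minimized by axially symmetric embeddings.
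\end{abstract}
\maketitle

\section{Introduction}

Consider a spacelike 2-sphere $\Sigma$ in a spacetime $N$, with induced metric $\sigma$, Gauss curvature $K$ and spacelike mean curvature vector $H$. Complete $e_3=-H/|H|$ to an orthonormal normal frame by a future timelike vector $e_4$, and put $\alpha_H=\langle\nabla^N_{(\cdot)}e_3,e_4\rangle$.

A function $\tau$ on $\Sigma$ has \emph{convex shadow} if $\hat\sigma=\sigma+d\tau\otimes d\tau$ has positive curvature. Then $\hat\sigma$ is induced by an embedding $\widehat X$ onto a convex surface $\widehat\Sigma\subset\R^3$, the shadow, and $X_\tau=(\tau,\widehat X)$ embeds $\sigma$ isometrically in $\R^{3,1}$. Let $\hat h$ and $\widehat H$ be the second fundamental form and mean curvature of $\widehat\Sigma$, and set
\[
\widehat P^{ab}=\widehat H\hat\sigma^{ab}-\hat h^{ab},\qquad \Lambda=\sqrt{1+|\nabla\tau|^2},\qquad \sinh\theta=\frac{-\Delta\tau}{|H|\Lambda}.
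\]
Up to a factor $8\pi$, the quasi-local energy of \cite{wy1,wy2} is $E(\Sigma,\tau)=G(\tau)-\fH(\tau)$, where
\begin{equation}\label{energy}
G(\tau)=\int_{\widehat\Sigma}\widehat H,\qquad
\fH(\tau)=\int_\Sigma\big[\Lambda|H|\cosh\theta+\theta\Delta\tau-\alpha_H(\nabla\tau)\big].
\end{equation}
The Wang--Yau mass is the infimum of $E$ over \emph{admissible} $\tau$. These are the functions with convex shadow for which Jang's equation with boundary value $\tau$ is solvable and gives a positive generalized mean curvature \cite[Definition 5.1]{wy2}.

\begin{definition}
A smooth function $\tau$, together with an isometric embedding of $\hat\sigma$ in $\R^3$, solves the optimal embedding equation if
\begin{equation}\label{oee}
\operatorname{div}_\sigma\Big(\Lambda\widehat P(d\tau)-\frac{|H|\cosh\theta}{\Lambda}\nabla\tau+\nabla\theta+\alpha_H\Big)=0 .
\end{equation}
\end{definition}

This is the Euler--Lagrange equation of $E$. Its solutions are also the input for the quasi-local angular momentum and center of mass of \cite{cwy3}. Chen, Wang and Yau \cite{cwy} raised the following issues.
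\begin{enumerate}
\item Find solutions of \eqref{oee}.
\item Decide whether a solution is a local or a global minimum of $E$.
\item Show that for axially symmetric data the minimum is reached at an axially symmetric embedding, which they considered very likely.
\end{enumerate}

When $\operatorname{div}\alpha_H=0$, the function $\tau=0$ is a solution. The other existence theorems known to us are perturbative. They cover large spheres \cite{cwy1}, small spheres \cite{cwy2}, surfaces near a stable time-symmetric one \cite{mtx}, and surfaces near a horizon \cite{c,zay}. Assuming a priori bounds on the embedding, Zhao, Andersson and Yau \cite{zay} found an obstruction near horizons that do not embed in $\R^3$. Regarding (2), a solution is a local minimum if the mean curvature vector of $X_\tau$ is longer than $H$ \cite{cwy,mtx}. Miao and Tam \cite{mt} proved local minimality for large and small spheres in time-symmetric slices.

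Our first three theorems use the following hypothesis, where $\mu$ and $J$ are the energy and momentum densities.

\begin{assumption}\label{ass}
$\Sigma$ is a boundary component of a compact spacelike hypersurface $\Omega$ with $\mu\ge|J|$, and $H$ is spacelike and points inward. Either $\Omega$ is a ball, or $\Omega\cong S^2\times[0,1]$ and one null expansion of the other boundary component vanishes identically. Finally, either $\mu>|J|$ somewhere, or $TN|_\Omega$ has no non-zero parallel null section.
\end{assumption}

The last condition holds in Schwarzschild and Kerr. It excludes Minkowski space, where boosts destroy compactness, and pp-waves, where Chow \cite{chow} found surfaces whose mass is zero and is not attained.

\begin{theorem}\label{t:compact}
Let $\Sigma$ satisfy Assumption \ref{ass}, and let $\tau_j$ have convex shadows. Suppose that $E(\Sigma,\tau_j)$ is bounded above, or that each $\tau_j$ solves \eqref{oee}. Then, after translations, a subsequence of $X_{\tau_j}$ converges uniformly and in $W^{1,2}$ to a map $X=(\tau,\widehat X)$ such that $\langle dX,dX\rangle=\sigma$ almost everywhere, $\tau\in W^{2,1}$, and $\widehat X(\Sigma)$ is the boundary of a compact convex set. Along this subsequence $E(X)\le\liminf E(\Sigma,\tau_j)$.
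\end{theorem}

Here $E(X)$ is given by \eqref{energy}, reading $G$ as $4\pi$ times the mean width. Thus, whenever admissible functions exist, there is a generalized isometric embedding whose energy is at most the Wang--Yau mass. We do not prove equality, and we do not exclude that the convex set is flat. In axial symmetry we obtain a classical solution.

\begin{theorem}\label{t:axial}
Let $\Sigma$ satisfy Assumption \ref{ass} and let $(\sigma,|H|,\alpha_H)$ be axially symmetric, with $\sigma=ds^2+\varrho(s)^2d\phi^2$. Suppose that $K>0$ at the poles and $|\varrho'|<1$ between them, as is the case if $K>0$ everywhere. Then \eqref{oee} has a smooth axially symmetric solution, which minimizes $E$ among all axially symmetric time functions.
\end{theorem}

In this theorem the shadows are embedded surfaces of revolution and need not be convex. In the class of convex shadows, where the mass is defined, there is no general existence theorem for smooth solutions.

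\begin{theorem}\label{t:none}
Let $\Sigma$ satisfy Assumption \ref{ass} and let $\delta>0$. There is a non-empty $C^2$-open set of spacelike spheres in $N$, with spacelike mean curvature vector, for which \eqref{oee} has no solution with convex shadow. These spheres are $\delta$-close to $\Sigma$ in $C^1$, and their functions $K$ and $|H|$ are uniformly $\delta$-close to those of $\Sigma$.
\end{theorem}

This applies, for instance, to every round sphere outside the Schwarzschild horizon.

We turn to (2). For a surface with $K>0$ and positive mean curvature in a time-symmetric slice, $\tau=0$ solves \eqref{oee} and $E(\Sigma,0)$ is the Brown--York mass. Miao, Tam and Xie \cite{mtx} asked whether it is a local minimum, and Miao and Tam \cite{mt} asked whether it equals the Wang--Yau mass. Unstable abstract boundary data were found in \cite{mt}, but the case of boundaries of domains with non-negative scalar curvature was left open.

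\begin{theorem}\label{t:BY}
Let $M$ be a time-symmetric slice with non-negative scalar curvature, let $o\in M$ be a point where the curvature tensor of $M$ is not zero, and let $\delta>0$. Every neighborhood of $o$ in $M$ contains convex spheres $\Sigma$ and $\Sigma'$ of positive Gauss curvature such that:
\begin{enumerate}
\item[(a)] $E(\Sigma,0)>0$, and $E(\Sigma,\tau)<\delta E(\Sigma,0)$ for some admissible $\tau$;
\item[(b)] the second variation of $E(\Sigma,\cdot)$ at $\tau=0$ has a negative direction;
\item[(c)] on $\Sigma'$, equation \eqref{oee} has three smooth solutions with convex shadow that are distinct modulo constants.
\end{enumerate}
\end{theorem}

The same surfaces show that (3) is false.

\begin{theorem}\label{t:break}
If $M$ is the round 3-sphere, the surface $\Sigma$ of Theorem \ref{t:BY} can be chosen axially symmetric, with $E(\Sigma,\tau)>E(\Sigma,0)$ for every non-constant axially symmetric $\tau$. Hence its Wang--Yau mass is less than $\delta$ times the minimum of $E$ over axially symmetric time functions.
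\end{theorem}

Section 2 contains the a priori estimate behind Theorems \ref{t:compact} and \ref{t:none}. A large time function describes an almost null observer, and null observers are controlled by spacetime harmonic functions, as Alaee, Khuri and Yau \cite{aky} discovered in defining a different quasi-local mass. We connect their inequality to the Wang--Yau energy by applying Fenchel's theorem to level curves on the shadow; this step is proved in the appendix. Sections 3 and 4 treat Theorems \ref{t:axial} and \ref{t:none}. Section 5 proves Theorems \ref{t:BY} and \ref{t:break}, using thin lenses.

\section{An a priori estimate for quasi-local energy}

\begin{notation}
$C$ and $c$ are positive constants that may change from line to line. We write
\[
A(\tau)=\int_\Sigma\Lambda,\qquad D(\tau)=\int_{\widehat\Sigma}\widehat P(d\tau,d\tau),\qquad
\Phi(q,d)=\min_{\vartheta\in\R}\big(q|H|\cosh\vartheta+\vartheta d\big).
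\]
For a Morse function $t$ on $\Sigma$ whose level set $\{t=s\}$ has $n(s)$ components, we write
\[
\cV(t)=\int_\R n(s)\,ds,\qquad \fH_0(t)=\int_\Sigma\big[\Phi(|\nabla t|,\Delta t)-\alpha_H(\nabla t)\big].
\]
\end{notation}

$A$ is the area of $\widehat\Sigma$, and $\cV$ and $\fH_0$ are positively homogeneous of degree one. The angle $\theta$ realizes the minimum in $\Phi(\Lambda,\Delta\tau)$. So replacing $\theta$ by any other function in \eqref{energy} gives an upper bound for $\fH$. The choice $-\operatorname{sgn}(\Delta\tau)\log(2+|\Delta\tau|/\Lambda)$ yields
\begin{equation}\label{entropy}
\int_\Sigma|\Delta\tau|\log\Big(2+\frac{|\Delta\tau|}{\Lambda}\Big)\le-2\fH(\tau)+CA(\tau).
\end{equation}
If $\tau$ solves \eqref{oee}, multiplying the equation by $\tau$ and integrating gives
\begin{equation}\label{test}
D(\tau)-\fH(\tau)=-\int_\Sigma\frac{|H|\cosh\theta}{\Lambda}<0 .
\end{equation}
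For convex shadows $0\le D\le G$. A lower bound for $D-\fH$ therefore controls both solutions and functions of bounded energy.

\subsection{Three lemmas}

\begin{lemma}\label{l:null}
Let $\Sigma$ satisfy Assumption \ref{ass}. If Morse functions $t_j$ converge uniformly to a non-constant function, then $\liminf\big(2\pi\cV(t_j)-\fH_0(t_j)\big)>0$.
\end{lemma}

\begin{proof}
Let $g$ be the metric of $\Omega$, $\mathbf n$ its future unit normal, $k(Y,Z)=\langle\nabla^N_YZ,\mathbf n\rangle$, and $\nu$ the outward normal of $\partial\Omega$. The equation $\Delta_gu+(\tr_gk)|du|=0$ has a unique $C^{2,\alpha}$ solution with given smooth Dirichlet data \cite[Section 4.1]{hkk}. Solutions and their differences obey the maximum principle. By \cite[Proposition 3.1]{ahk}, restated as \cite[Proposition 2.1]{aky},
\begin{equation}\label{hkk}
\begin{split}
\int_\Omega\Big[\frac{\big|\nabla_g^2u+k|du|\big|^2}{2|du|}&+(\mu-|J|)|du|\Big]\le2\pi\int_\R\chi(\{u=s\})\,ds\\
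&-\int_{\partial\Omega}\big[|du|H_{\partial\Omega}+u_\nu\tr_{\partial\Omega}k-k(\nabla t,\nu)-\nabla t\cdot\nabla\vartheta\big].
\end{split}
\end{equation}
Here $t=u|_{\partial\Omega}$ and $\sinh\vartheta=u_\nu/|\nabla t|$. The last term is omitted where $\nabla t=0$.

Prescribe a Morse function $t$ on $\Sigma$, and write $e_3=\cosh\beta\,\nu+\sinh\beta\,\mathbf n$. Then $H_{\partial\Omega}=|H|\cosh\beta$, $\tr_\Sigma k=|H|\sinh\beta$ and $\alpha_H=k(\cdot,\nu)-d\beta$. The singularities of $\vartheta$ are isolated and at most logarithmic, so we may integrate by parts. The integral over $\Sigma$ in \eqref{hkk} becomes
\[
\int_\Sigma\big[|\nabla t||H|\cosh(\vartheta+\beta)+(\vartheta+\beta)\Delta t-\alpha_H(\nabla t)\big]\ge\fH_0(t).
\]

If there is a second boundary component $S$, prescribe a constant $a$ on it. By the Hopf lemma, $u_\nu>0$ on $S$ for $a=\max t$, and $u_\nu<0$ for $a=\min t$. By continuity we can choose $a$ so that $\min_S(\pm u_\nu)=0$, with the sign for which $H_{\partial\Omega}\pm\tr_Sk=0$. The integral over $S$ then vanishes.

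A regular level set at a height other than $a$ has no closed component. Indeed, such a component bounds a region, either alone or together with $S$. The first case contradicts the maximum principle. The second contradicts the Hopf lemma at a point of $S$ where $u_\nu=0$. Hence $\chi(\{u=s\})\le n(s)$, and the left side of \eqref{hkk} is at most $2\pi\cV(t)-\fH_0(t)$.

If the lemma fails, the left side of \eqref{hkk} tends to zero along a subsequence. A further subsequence of the $u_j$ converges uniformly on $\Omega$, and in $C^2$ on compact subsets of the interior, to a non-constant $u$ with $\nabla_g^2u=-k|du|$. By uniqueness for ordinary differential equations along curves, $du$ never vanishes. So $\mu=|J|$, and $\nabla_gu-|du|\mathbf n$ is a parallel null field. This contradicts Assumption \ref{ass}.
\end{proof}

\begin{lemma}\label{l:shadow}
Let $\tau$ have convex shadow. Then
\begin{equation}\label{hess}
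|\nabla^2\tau|\le|\Delta\tau|+C\Lambda,\qquad G(\tau)\le CA(\tau).
\end{equation}
If $|\nabla\ell|+|\nabla^2\ell|\le\delta\le1/36$ and $\tau+\ell$ is a Morse function, then
\begin{equation}\label{fenchel}
2\pi\cV(\tau+\ell)\le D(\tau)+C\sqrt\delta\int_\Sigma(\Lambda+|\Delta\tau|)+C_\delta\int_\Sigma\Big(1+\frac{|\Delta\tau|}\Lambda\Big).
\end{equation}
The constants are uniform for metrics that are $C^1$-close to $\sigma$ and have curvature bounded above.
\end{lemma}

The proof is in the appendix.

\begin{lemma}\label{l:ui}
Let $f_j$ be smooth functions of mean zero on $\Sigma$ with uniformly integrable Hessians. Then a subsequence converges uniformly and in $W^{1,2}$. Moreover, $\int_\gamma|\nabla f_j|$ tends to zero with the length of a coordinate segment $\gamma$, uniformly in $j$.
\end{lemma}

\begin{proof}
By Rellich's theorem, a subsequence of $\nabla f_j$ converges in $L^1$. The embedding $W^{1,1}\subset L^2$, applied to $(|\nabla f_j|-R)_+$ with $R$ large, shows that $|\nabla f_j|^2$ is uniformly integrable. So the convergence holds in $L^2$. If $\gamma$ is a side of a coordinate square $Q$, averaging over parallel segments gives
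\[
\int_\gamma|\nabla f_j|\le C\|\nabla f_j\|_{L^2(Q)}+C\|\nabla^2f_j\|_{L^1(Q)} .
\]
This proves the last claim and the equicontinuity of $f_j$.
\end{proof}

\subsection{Coercivity}
We will need the estimate for nearby data as well. Call $(\sigma',|H'|,\alpha')$ \emph{$\varepsilon$-close} to the data of $\Sigma$ if $K'\le\max K+1$ and, for some smooth function $\beta$,
\[
\|\sigma'-\sigma\|_{C^1}+\big\||H'|-|H|\big\|_{C^0}+\|\beta\|_{C^0}+\|\alpha'+d\beta-\alpha_H\|_{C^0}\le\varepsilon .
\]

\begin{proposition}\label{p:coercive}
Let $\Sigma$ satisfy Assumption \ref{ass}. There are $\varepsilon_0,c,C>0$ such that, for all $\varepsilon_0$-close data and all $\tau$ with convex shadow for these data,
\begin{equation}\label{coercive}
E(\tau)\ge D(\tau)-\fH(\tau)\ge cA(\tau)-C .
\end{equation}
For any family of such $\tau$ on which $D-\fH$ is bounded above, $G$ is bounded and the Hessians are uniformly integrable.
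\end{proposition}

\begin{proof}
Suppose first that $D-\fH\le CA$. By \eqref{entropy}, for $R\ge2$,
\begin{equation}\label{tail}
\int|\Delta\tau|\le CA,\qquad \int_{\{|\Delta\tau|>R\Lambda\}}|\Delta\tau|\le\frac{CA}{\log R}.
\end{equation}
By \eqref{hess} and the Sobolev inequality, $\|\Lambda\|_{L^2}\le CA$. Hence the functions $|\nabla^2\tau|/A$ are uniformly integrable. The last assertion thus follows from \eqref{coercive} and \eqref{hess}.

If \eqref{coercive} fails, there are $1/j$-close data and functions $\tau_j$ of mean zero with $D_j-\fH_j\le A_j/j-j$. The subscript $j$ marks quantities computed from these data. Since $D_j-\fH_j\ge-CA_j$, we have $A_j\to\infty$. Write $\tau=\tau_j$. By \eqref{hess},
\[
\Lambda_j=(1+o(1))\Lambda,\qquad \Delta_j\tau=\Delta\tau+o(1)(\Lambda+|\Delta\tau|).
\]
So the left side of \eqref{entropy} is at most $CA$ for the data of $\Sigma$ too, and \eqref{tail} holds for them. Letting $R$ grow slowly, we get
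\begin{equation}\label{small}
\int(1+|\Delta\tau|/\Lambda)=o(A).
\end{equation}
Now bound $\fH_j$ from above using the angle $\theta$ of $\tau$ for the data of $\Sigma$, and integrate the term containing $d\beta_j$ by parts. The functions $\Lambda\cosh\theta$ and $|\theta|(\Lambda+|\Delta\tau|)$ have integrals $O(A)$. Therefore $\fH_j(\tau)\le\fH(\tau)+o(A)$.

Fix a diffeomorphism $x:\Sigma\to S^2\subset\R^3$ and a small $\delta>0$. For $v\in\R^3$ with $|v|<\delta$, put $t=\tau+v\cdot x$. This is a Morse function for almost every $v$. The differences $\Lambda-|\nabla t|$ and $\Delta\tau-\Delta t$ are bounded. Using in $\fH(\tau)$ the angle $\vartheta$ that realizes $\Phi(|\nabla t|,\Delta t)$, we obtain
\[
\fH(\tau)-\fH_0(t)\le C\int\cosh\vartheta\le C\int\Big(1+\frac{1+|\Delta\tau|}{|\nabla t|}\Big).
\]
At each point, $v\mapsto\nabla(v\cdot x)$ maps onto the tangent plane, and $1/|y|$ is locally integrable on a plane. So the average of $1/|\nabla t|$ over $v$ is at most $C_\delta/\Lambda$. By \eqref{small}, we can choose $v$ such that $t$ is Morse and $\fH(\tau)\le\fH_0(t)+o(A)$. Together with \eqref{fenchel} for $\sigma_j$, this gives
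\[
2\pi\cV(t)-\fH_0(t)\le D_j-\fH_j+C\sqrt\delta A+o(A)\le C\sqrt\delta A+o(A).
\]
Letting $\delta\to0$ slowly, we find Morse functions $t_j$ with $t_j-\tau_j$ bounded and $(2\pi\cV-\fH_0)(t_j/A_j)\le o(1)$. By Lemma \ref{l:ui}, a subsequence of $t_j/A_j$ converges uniformly to a function $t_\infty$ with $\int|\nabla t_\infty|=1$. This contradicts Lemma \ref{l:null}.
\end{proof}

\subsection{Proof of Theorem \ref{t:compact}}
\begin{proof}
In both cases $D-\fH$ is bounded above, by \eqref{test} or by $D\le G$. Proposition \ref{p:coercive} and Lemma \ref{l:ui} give a subsequence with $\tau_j\to\tau$ uniformly, strongly in $W^{1,2}$ and weakly in $W^{2,1}$. As $|d\widehat X_j|^2=1+\Lambda_j^2$, Lemma \ref{l:ui} also shows that the $\widehat X_j$ are equicontinuous. So we may assume that they converge uniformly. The convex bodies they bound converge in the Hausdorff distance, and so do their boundaries and mean widths.

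If $\hat\nu_j$ is the outward normal of the shadow, the Gauss formula reads
\[
\nabla^2\widehat X_j=-\hat h_j\hat\nu_j+\Lambda_j^{-2}\nabla^2\tau_j\otimes d\widehat X_j(\nabla\tau_j).
\]
Thus $|\nabla(d\widehat X_j/\Lambda_j)|\le\Lambda_j\widehat H_j+C|\nabla^2\tau_j|$, which is bounded in $L^1$. A subsequence of $d\widehat X_j$ therefore converges almost everywhere. It converges in $L^2$ because $\Lambda_j$ does, so the limit is isometric. Finally, $-\fH$ is a supremum, over bounded angle functions, of functionals that are continuous under this convergence. Hence it is lower semicontinuous.
\end{proof}

\section{Smooth solutions in the axially symmetric case}

We keep the hypotheses of Theorem \ref{t:axial}, with $0\le s\le L$. For $\tau=\tau(s)$ put $p=\tau'$ and $v=\sqrt{\Lambda^2-\varrho'^2}$. The shadow is $(\varrho\cos\phi,\varrho\sin\phi,\int v\,ds)$. It is smooth at the poles, because $(1-\varrho'^2)/\varrho^2$ is smooth and positive on $\Sigma$. Define $\hat\varphi\in[0,\pi]$ by $\cos\hat\varphi=\varrho'/\Lambda$. Then
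\begin{equation}\label{Gaxial}
G=2\pi\int_0^L(v+\varrho\hat\varphi')\,ds=2\pi\int_0^L\Big(v+\varrho'\arcsin\frac{\varrho'}\Lambda\Big)ds\ge2\pi\int_0^L|p|\,ds .
\end{equation}
Write the $ds$-component of $\alpha_H$ as $-d\beta$. Set $\chi_\pm=|H|e^{\pm\beta}$ and $\eta(\vartheta)=\frac12(\chi_+e^\vartheta+\chi_-e^{-\vartheta})$. Then
\begin{equation}\label{Haxial}
\fH=2\pi\int_0^L\min_\vartheta\big[\varrho\Lambda\eta(\vartheta)+\vartheta(\varrho p)'\big]ds,
\end{equation}
and the minimum occurs at $\vartheta=\theta-\beta$.

\begin{lemma}\label{l:riccati}
There are numbers $\lambda_\pm>1$ and smooth functions $\vartheta_\pm$ on $(0,L)$ such that $\lambda_\pm\eta(\vartheta_\pm)\mp\vartheta_\pm'=1/\varrho$ and $e^{|\vartheta_\pm|}\le C/\varrho$.
\end{lemma}

\begin{proof}
Exchanging the poles exchanges the two cases, so we construct $\vartheta_-$. Introduce a coordinate $x\in[0,1]$ by $x'=2x(1-x)/\varrho$. Smooth invariant functions on $\Sigma$ are exactly the smooth functions of $x$, and $m=\varrho/\sqrt{x(1-x)}$ is smooth and positive. Consider the system
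\[
b(x)=\frac{\lambda}{4x}\int_0^xm\chi_+a\,dx,\qquad a(x)=\frac\lambda{4(1-x)}\int_x^1m\chi_-b\,dx .
\]
Each averaging operator preserves $C^k[0,1]$, and at each point one of the two gains a derivative. Their composition is therefore compact on $C[0,1]$. It is also strongly positive. The Krein--Rutman theorem gives $\lambda>0$ and positive solutions $a,b$, which are smooth.

Define $\vartheta_-$ and $t$ by
\[
e^{\vartheta_-}=\frac ab\sqrt{\frac{1-x}x},\qquad \frac{dt}{dx}=-\frac{ab}2 .
\]
Differentiation gives $\lambda\eta(\vartheta_-)+\vartheta_-'=1/\varrho$ and $\Delta t=-\lambda|t'|\,\partial_\vartheta\eta(\vartheta_-)$. The second identity says that $\vartheta_-$ minimizes $\lambda|t'|\eta(\vartheta)+\vartheta\Delta t$. The function $t$ is Morse, and its only critical points are the poles. If $\lambda\le1$, then
\[
\fH_0(t)\ge\int_\Sigma\big[\lambda|t'|\eta(\vartheta_-)+\vartheta_-\Delta t\big]=2\pi\int_0^L|t'|\,ds=2\pi\cV(t).
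\]
This contradicts Lemma \ref{l:null} for the constant sequence $t_j=t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:axial}]
We minimize $E$, given by the second integral in \eqref{Gaxial} and by \eqref{Haxial}, over absolutely continuous functions $y=\varrho p$ that vanish at $0$ and $L$.

\emph{Existence.} Let $E$ be finite. Since $\varrho\Lambda$ is bounded, \eqref{entropy} shows that $y'\in L\log L$. Hence $y\log\varrho\to0$ at the poles. In \eqref{Haxial}, use $\vartheta_+$ where $p\ge0$ and $\vartheta_-$ where $p<0$, and integrate by parts. By Lemma \ref{l:riccati},
\[
\fH\le2\pi\int_0^L\big[\varrho\,\eta(\vartheta_\pm)(\Lambda-\lambda_\pm|p|)+|p|\big]ds .
\]
Now $\Lambda\le1+|p|$ and $|H|\le\eta(\vartheta_\pm)\le C/\varrho$. With \eqref{Gaxial} this gives $E\ge cA-C$.

Along a minimizing sequence, \eqref{entropy} bounds $\int|y'|$, hence $\varrho\Lambda$, and hence $y'$ in $L\log L$. A subsequence converges uniformly, with $y'$ converging weakly in $L^1$. The term $G$ is lower semicontinuous by Fatou's lemma, and $-\fH$ is lower semicontinuous as before. So a minimizer exists.

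\emph{Regularity between the poles.} On compact subintervals of $(0,L)$, the derivatives of the integrand with respect to $y$ and $y'$ are bounded by $C(1+|y'|)$. So the Euler--Lagrange equation holds weakly. With $\vartheta=\theta-\beta$ and $w_\pm=\Lambda e^{\pm\vartheta}$, we have
\begin{equation}\label{ode}
\vartheta'=\frac p\Lambda\Big(\eta(\vartheta)-\frac v{\varrho\Lambda}\Big),\qquad(\varrho p)'=\frac\varrho2(\chi_-w_--\chi_+w_+).
\end{equation}
Thus $p$ and $\vartheta$ are smooth on $(0,L)$. The first equation says that the vector field in \eqref{oee} has no $\partial_s$-component, so it implies \eqref{oee}.

\emph{Regularity at the poles.} We work on a short interval $(0,s_0)$; the other pole is treated in the same way. From \eqref{ode},
\begin{equation}\label{wpm}
w_\pm'=\pm p\chi_\mp\mp\frac{p(v\pm p\varrho')}{\varrho\Lambda^2}\,w_\pm .
\end{equation}
Consider a component of $\{p>0\}$. There $|v-p\varrho'|\le C\varrho\Lambda$, so $|w_-'|\le C(p+w_-)$. Its right endpoint is either $s_0$ or a zero of $p$ with $(\varrho p)'\le0$. At such a zero $w_+w_-=1$ and $\chi_-w_-\le\chi_+w_+$, so $w_-\le C$. Since $p\in L^1(ds)$ by \eqref{Gaxial}, Gronwall's inequality bounds $w_-$ uniformly on all components. Hence $(\varrho p)'\le C\varrho$ on them. As $\varrho p$ vanishes at the left endpoint, $p\le Cs$. The same argument with $w_+$ gives $p\ge-Cs$.

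So $q=p/\varrho$ is bounded, and by \eqref{wpm} the $w_\pm$ extend continuously to $s=0$. Regard everything as a function of $s^2$. If $w_\pm\in C^k$, then
\[
q=\frac1{2\varrho^2}\int_0^s\varrho(\chi_-w_--\chi_+w_+)\,ds\in C^k .
\]
After division by $2s$, the right side of \eqref{wpm} is a smooth function of $(s^2,q,w_\pm)$. Hence $w_\pm\in C^{k+1}$. By induction, $\tau$ is smooth.
\end{proof}

\section{Surfaces without optimal embeddings}

To prove Theorem \ref{t:none}, we create large shear at small scales in both null directions, while barely changing the data. The building block is the classical example of a function with small Laplacian and large Hessian.

\subsection{The surfaces}
Take isothermal coordinates $y$ centered at a point of $\Sigma$. Let $l_\pm=e_3\pm e_4$, and let $\II$ be the vector-valued second fundamental form. In the Gauss equation, $\II$ enters through $\langle\II_{11},\II_{22}\rangle-\langle\II_{12},\II_{12}\rangle$. Because $l_\pm$ is null, adding $Zl_\pm$ to $\II$ changes this expression by a linear function of the symmetric matrix $Z$. Choose trace-free matrices $Z_\pm$ in the kernels of these linear functions at $y=0$, so large that near $y=0$
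\begin{equation}\label{Z}
-\det\nolimits_\sigma Z_\pm>\max K+1+\max|H|^2 .
\end{equation}

Given $\varepsilon>0$, choose $\psi:\R\to[0,1]$, equal to $1$ near $-\infty$ and to $0$ on $[-3,\infty)$, with $|\psi'|+|\psi''|\le\varepsilon$. The function $\frac12Z_\pm(y,y)\psi(\log|y|)$ has Hessian $\psi Z_\pm+O(\varepsilon)$. Let $F_\pm$ be the $\mathbb Z^2$-periodic function that consists, in each cell, of one translate of this function and one translate of its negative. We arrange the four supports in a cell to be disjoint. Let $\zeta$ be a cut-off function supported in $\{|y|<\varepsilon\}$ and equal to $1$ on a disc $Q$. Put
\[
f_\pm=n^{-2}\zeta(y)F_\pm(ny).
\]
Let $\Sigma_n$ be any smooth surface within $1/n$ in $C^2$ of $\exp(f_+l_++f_-l_-)$.

Then $\Sigma_n\to\Sigma$ in $C^1$. Up to $o(1)$, the second derivatives of the embedding change by the normal term $\nabla^2f_+l_++\nabla^2f_-l_-$. Consequently
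\[
\sigma_n\to\sigma\ \text{in }C^1,\qquad K_n=K+O(\varepsilon)+o(1),\qquad H_n=H+\Delta f_+l_++\Delta f_-l_-+o(1),
\]
and $\Delta f_\pm=O(\varepsilon)+o(1)$.

Extend $e_3,e_4$ smoothly, project them to the normal bundle of $\Sigma_n$, and orthonormalize. Tilting a tangent plane of $\Sigma$ changes this frame, to first order, only by tangent vectors. So its connection form is $\alpha_H+o(1)$. If $\beta_n$ is the hyperbolic angle from this frame to $-H_n$, then
\begin{equation}\label{datan}
|H_n|e^{\pm\beta_n}=|H|-2\Delta f_\pm+o(1),\qquad\alpha_{H_n}+d\beta_n=\alpha_H+o(1).
\end{equation}
Fix $\varepsilon$ so small that, for large $n$, Proposition \ref{p:coercive} applies to $\Sigma_n$ and the closeness required in Theorem \ref{t:none} holds.

\subsection{Proof of Theorem \ref{t:none}}
\begin{proof}
If the theorem fails, then for every large $n$ some $\Sigma_n$ carries a solution $\tau_n$ with convex shadow. By \eqref{test}, Proposition \ref{p:coercive} and Lemma \ref{l:ui}, we may assume that $G(\tau_n)$ is bounded and that $\tau_n\to\tau$ strongly in $W^{1,2}$ and weakly in $W^{2,1}$.

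Put $\vartheta_n=\theta_n-\beta_n$. Since $\int\cosh\theta_n\le C$, we may assume that $\vartheta_n\to\vartheta$ weakly in $L^4$. Since $\int|\Lambda_n\widehat P_n(d\tau_n)|\le G(\tau_n)$, equation \eqref{oee} reads
\[
\Delta_n\vartheta_n=\operatorname{div}_nY_n,\qquad\|Y_n\|_{L^1}\le C .
\]
Let $u_n$ have mean zero and solve $\Delta_nu_n=\vartheta_n-\vartheta-c_n$, where the constants $c_n$ tend to $0$. Then $u_n\to0$ weakly in $W^{2,4}$, hence strongly in $C^1$. Testing the equation with $u_n$ gives $\int\vartheta_n(\vartheta_n-\vartheta)\to0$. So $\vartheta_n\to\vartheta$ in $L^2$. The functions $\Lambda_ne^{\pm\vartheta_n}\le C(\Lambda_n+|\Delta_n\tau_n|)$ are uniformly integrable, so they converge in $L^1$ to $w_\pm=\Lambda e^{\pm\vartheta}$.

The definition of $\theta_n$ and \eqref{datan} now give
\[
\Delta\tau_n=-\tfrac12|H|(w_+-w_-)+w_+\Delta f_+-w_-\Delta f_-+o(1)\quad\text{in }L^1 .
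\]
Taking weak limits, $\Delta\tau=-\frac12|H|(w_+-w_-)$. Approximate $w_\pm$ in $L^1$ by smooth functions $\tilde w_\pm$, and apply the Calder\'on--Zygmund weak type $(1,1)$ estimate to $\tau_n-\tau-\tilde w_+f_++\tilde w_-f_-$. Since $f_\pm\to0$ in $C^1$ with bounded Hessians, we find that
\[
\nabla^2\tau_n-\nabla^2\tau-w_+\nabla^2f_++w_-\nabla^2f_-\to0\quad\text{in measure}.
\]

On $Q$, the pair $(\nabla^2f_+,\nabla^2f_-)$ takes each of the values $(\pm Z_+,0)$ and $(0,\pm Z_-)$, up to $o(1)$, on a periodic set whose characteristic function converges weakly to a positive constant. Convexity of the shadow means that $\det\nabla_n^2\tau_n>-K_n\Lambda_n^2$. Hence, almost everywhere on $Q$, each of the four matrices $\nabla^2\tau\pm w_+Z_+$ and $\nabla^2\tau\pm w_-Z_-$ has determinant at least $-(\max K+1)\Lambda^2$. Averaging over the sign, and using $\det\nabla^2\tau\le\frac14(\Delta\tau)^2$, we get
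\[
-w_\pm^2\det Z_\pm\le(\max K+1)w_+w_-+\tfrac1{16}|H|^2(w_+-w_-)^2 .
\]
For the larger of $w_+$ and $w_-$, this contradicts \eqref{Z}.
\end{proof}

\section{Critical points that do not minimize}

In this section $H$ is the scalar mean curvature and $\alpha_H=0$. For a boundary surface, let $h$ be its second fundamental form and $P=H\sigma-h$. Let $h_0$, $H_0$ and $P_0$ be the same quantities for its isometric embedding in $\R^3$.

Our surface is a thin lens around a positively curved disc. In $\R^3$ its two faces must bulge apart, which costs energy. In $\R^{3,1}$ they can stay together, on a saddle that bends in the time direction.

\subsection{Thin lenses}
Since the scalar curvature is non-negative and the curvature at $o$ is not zero, some plane at $o$ has sectional curvature $\kappa>0$. Let $S$ be its image under the exponential map, and let $z$ be the signed distance to $S$. Let $\zeta$ be a complex isothermal coordinate on $S$ with conformal factor $1+O(|\zeta|^2)$. Magnify by $1/\epsilon$. The metric becomes $g=dz^2+\gamma_z$, and on bounded sets it is within $O(\epsilon^2)$ of the Euclidean metric in every $C^k$. The Gauss curvature of $\gamma_0$ has the form
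\begin{equation}\label{KS}
\kappa\epsilon^2+\epsilon^3\operatorname{Re}(\kappa_1\zeta)+O(\epsilon^4).
\end{equation}

Put $r=|\zeta|$ and $b=\epsilon^{5/4}$. Let $\Sigma$ be the boundary of $\Omega=\{r^2+z^2/b^2\le1\}$. Its Euclidean principal curvatures are $\lambda=b(1-r^2+b^2r^2)^{-1/2}\ge b$, along the parallels, and $\lambda^3/b^2\ge\lambda$. The horizontal part of its unit normal has length $r\lambda$. In the Euclidean metric,
\begin{equation}\label{lens}
\int_\Sigma\lambda=4\pi b,\qquad(1-r^2)H\le2\lambda,\qquad P(dz,dz)\le\lambda .
\end{equation}

Call a metric on $\Omega$ \emph{tame} if it is within $O(\epsilon^2)$ of the Euclidean metric in $C^2$ and the sectional curvature $\kappa_{\rm hor}$ of horizontal planes is at least $-C\epsilon^3$. The metric $g$ is tame. So are convex combinations of tame metrics, because curvature is linear in the perturbation up to $O(\epsilon^4)$.

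For a tame metric, $h$ is a multiple $1+O(\epsilon^2)$ of its Euclidean value, plus $O(\epsilon^2)$. Since $\epsilon^2\ll\lambda$, the tensors $h$ and $P$ are comparable to their Euclidean values, and \eqref{lens} holds up to constant factors. Since $\epsilon^3\ll b^2$, the Gauss equation gives
\begin{equation}\label{Kpos}
K\ge\tfrac14\lambda^2+\kappa_{\rm hor}-C\epsilon^2\lambda>\max(\kappa_{\rm hor},0).
\end{equation}
Thus $\cM=\int_\Sigma(H_0-H)$ is defined for tame metrics. Both $\int H$ and $\int H_0$ are bounded, the latter by $4\pi$ times the diameter.

\begin{lemma}\label{l:var}
Let $\bar g$ and $\bar g+q$ be tame, with $\bar g$ flat. Then
\[
\cM(\bar g+q)=\frac12\int_0^1\!\!\int_\Sigma\langle P_0-P,q\rangle\,dt+O(b\epsilon^2),
\]
where the inner integral is computed for the metric $\bar g+tq$.
\end{lemma}

\begin{proof}
The flat ball $(\Omega,\bar g)$ immerses isometrically in $\R^3$, so $\cM(\bar g)=0$. Along $\bar g+tq$ we have the standard first variation formulas (see \cite{mtx,wy2} for the first one)
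\[
\frac d{dt}\int_\Sigma H_0=\frac12\int_\Sigma\langle P_0,q\rangle,\qquad
\frac d{dt}\Big(\int_\Sigma H+\frac12\int_\Omega R\Big)=\frac12\int_\Sigma\langle P,q\rangle-\frac12\int_\Omega\langle\mathrm{Ein},q\rangle,
\]
where $R$ is the scalar curvature and $\mathrm{Ein}$ the Einstein tensor. The integrals over $\Omega$ are $O(b\epsilon^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:BY}}
\begin{proof}[Proof of (a)]
Write $\gamma_0=e^{2u}|d\zeta|^2$. Let $u_0$ be harmonic on the unit disc and equal to $u$ on its boundary. The metric $\bar g=dz^2+e^{2u_0}|d\zeta|^2$ is flat and tame. By \eqref{KS} and the maximum principle,
\[
g-\bar g=w|d\zeta|^2+O(b\epsilon^2)\ \text{ on }\Omega,\qquad c\epsilon^2(1-r^2)\le w\le C\epsilon^2(1-r^2).
\]
Apply Lemma \ref{l:var}. By \eqref{lens}, the term containing $P$ is $O(b\epsilon^2)$. The function $\langle P_0,w|d\zeta|^2\rangle$ is non-negative. For $t\ge\frac12$ and $r\le\frac12$, it is at least $c\epsilon^2H_0\ge2c\epsilon^2\sqrt K\ge c'\epsilon^3$, by \eqref{Kpos}. As $b\ll\epsilon$,
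\begin{equation}\label{BYlow}
E(\Sigma,0)=\cM(g)\ge c\epsilon^3 .
\end{equation}

For the competitor, let $F_0=\operatorname{Re}(a\epsilon\zeta^2+a'\epsilon^2\zeta^3)$, where $a=\sqrt\kappa/2$ and $24aa'=\kappa_1$. Its Euclidean Hessian in $\zeta$ has determinant $-|2a\epsilon+6a'\epsilon^2\zeta|^2$. By \eqref{KS} and \eqref{Khat} below, $\gamma_0+dF_0^2$ has curvature $O(\epsilon^4)$. Solving a Dirichlet problem, we find a flat conformal metric $\tilde\gamma$ on the disc within $O(\epsilon^4)$ of it.

Here Jang's equation is the minimal surface equation of $g$, and $F_0$ satisfies it up to $O(\epsilon^3)$. The implicit function theorem on a fixed ball containing $\Omega$ gives an exact solution $F$, with $F=F_0+O(\epsilon^3)$ in $C^4$. Let $\tau=F|_\Sigma$ and $\hat g=g+dF^2$. By the Gauss equation of the graph, $\hat g$ is tame. So $\tau$ has convex shadow by \eqref{Kpos}. Since $\hat g=dz^2+\tilde\gamma+O(b\epsilon^2)$ on $\Omega$, Lemma \ref{l:var} gives $\cM(\hat g)=O(b\epsilon^2)$.

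Let $\sinh\vartheta=F_\nu/\Lambda$, and let $Y$ be the $\hat g$-gradient of $\log\sqrt{1+|dF|_g^2}$. The boundary identity for Jang's equation (\cite[Theorem 4.1]{wy2}; see also \cite[Lemma 2.3]{chow}) expresses the generalized mean curvature as
\begin{equation}\label{gmc}
\Lambda H\cosh\vartheta-\nabla\vartheta\cdot\nabla\tau=\Lambda\big(H_{\hat g}-\hat g(Y,\nu_{\hat g})\big).
\end{equation}
We have $Y=O(\epsilon^2)$ in $C^1$ and $H_{\hat g}\ge cb$. So \eqref{gmc} is positive, and $\tau$ is admissible. By the divergence theorem, the flux of $Y$ through $\Sigma$ is $O(b\epsilon^2)$.

It remains to compare the integral of \eqref{gmc} with $\fH(\tau)$. The function $s\mapsto\Lambda H\cosh s+s\Delta\tau$ has second derivative at least $H\ge c\lambda$. Its first derivative at $s=\vartheta$ is
\begin{equation}\label{trace}
HF_\nu+\Delta\tau=\tr_\Sigma\nabla_g^2F=O(\epsilon\lambda),
\end{equation}
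because $F_0$ is harmonic and independent of $z$. So the two quantities differ by at most $C\epsilon^2\int\lambda=O(b\epsilon^2)$. Altogether,
\[
E(\Sigma,\tau)=\cM(\hat g)+O(b\epsilon^2)=O(b\epsilon^2).
\]
By \eqref{BYlow}, $E(\Sigma,\tau)\le C\epsilon^{1/4}E(\Sigma,0)$. This inequality is invariant under scaling.
\end{proof}

\begin{proof}[Proof of (b)]
The second variation at $\tau=0$ is \cite{mtx}
\[
I(f)=\int_\Sigma\Big[\frac{(\Delta f)^2}H-H|\nabla f|^2+P_0(df,df)\Big].
\]
Choose $g$-harmonic functions on a fixed ball with $F_1+iF_2=\zeta^2/2+O(\epsilon^2)$ in $C^2$, and put $f_i=F_i|_\Sigma$. Reilly's formula gives
\[
\int_\Sigma\Big[\frac{(\Delta f_i)^2}H-h(\nabla f_i,\nabla f_i)\Big]
=\int_\Sigma\frac{(\Delta f_i+H\partial_\nu F_i)^2}H+\int_\Omega\big[|\nabla_g^2F_i|^2+\mathrm{Ric}(dF_i,dF_i)\big].
\]
As in \eqref{trace}, $\Delta f_i+H\partial_\nu F_i=O(\lambda)$, so the right side is $O(b)$. Hence $I(f_i)=\int(P_0-P)(df_i,df_i)+O(b)$. Next,
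\[
df_1^2+df_2^2=\sigma-B+O(\epsilon^2),\qquad B=(1-r^2)|d\zeta|^2+dz^2\ge0 .
\]
Lemma \ref{l:var}, with $\bar g$ Euclidean, gives $\int\langle P_0-P,\sigma\rangle=\cM(g)=O(\epsilon^2)$. By \eqref{lens}, $\int\langle P,B\rangle=O(b)$. By \eqref{Kpos}, $\int\langle P_0,B\rangle\ge c\epsilon$. Therefore $I(f_1)+I(f_2)\le Cb-c\epsilon<0$.
\end{proof}

\begin{proof}[Proof of (c)]
On small geodesic spheres about $o$, the form $I$ is positive definite modulo constants \cite[Section 5]{mt}. The rescaled geodesic sphere of radius one is close to the unit coordinate sphere. Deform it into that sphere, and then through spheroids into $\Sigma$. This gives a smooth family $\Sigma_t$, $0\le t\le1$, of convex surfaces, with $K>0$ by the argument for \eqref{Kpos}.

For large $k$, the left side of \eqref{oee} is a $C^1$ map of $(t,\tau)$ from $[0,1]\times C^{k+4,\alpha}$ to $C^{k,\alpha}$ near $\tau=0$ \cite{mtx}. We work modulo constants. By G\aa rding's inequality, there is a finite-dimensional space $U$, spanned by eigenfunctions of a fixed metric, such that all the forms $I_t$ are coercive on $U^\perp$. Lyapunov--Schmidt reduction gives $C^2$ functions $e_t$ on a small ball in $U$. They depend continuously on $t$ in $C^1$, and their critical points correspond to small solutions of \eqref{oee}. The origin is always critical, with Hessian $f\mapsto\min_{f'\in U^\perp}I_t(f+f')$. So it is a local minimum of $e_0$ and, by (b), not of $e_1$.

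If the origin were the only critical point for every $t$, its critical groups would not depend on $t$ \cite[Chapter 8]{mw}. This is impossible, since the zeroth group detects local minima. So some $\Sigma'=\Sigma_t$ has a small non-constant solution $\tau$. It has convex shadow, and it is smooth by elliptic regularity for the Weyl problem and for \eqref{oee}. The three solutions are $0$, $\tau$ and $-\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{t:break}}
\begin{proof}
In the unit 3-sphere, take $\zeta$ to be a stereographic coordinate. The lens is then a strictly convex surface of revolution. Undo the magnification, and write the metric as $d\rho^2+\cos^2\!\rho\,d\xi^2+\sin^2\!\rho\,d\phi^2$, where $\rho$ is the distance to the axis. Along a meridian put $\rho'=\cos\psi$ and $\cos\rho\,\xi'=\sin\psi$. The level sets of $\xi$ are totally geodesic, so strict convexity gives $0<\psi<\pi$ between the poles. In the notation of Section 3,
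\[
\varrho=\sin\rho,\qquad H=\psi'+(\cot\rho-\tan\rho)\sin\psi .
\]

Given $\tau(s)$, define $\vartheta$, $W$ and $\hat\psi\in[0,\pi]$ by
\[
\sinh\vartheta=-\frac{p\cot\psi}\Lambda,\qquad W=\Lambda\cosh\vartheta=\sqrt{1+\frac{\Lambda^2-1}{\sin^2\psi}},\qquad\cos\hat\psi=\frac{\cos\psi}\Lambda .
\]
Differentiation gives
\[
W\psi'-p\vartheta'=\frac{\psi'}W+\frac{pp'\cot\psi}{W\Lambda^2}=\hat\psi' .
\]
Use $\vartheta$ in \eqref{Haxial}, and integrate by parts there and in \eqref{Gaxial}. We obtain
\[
E(\Sigma,\tau)\ge2\pi\int_0^Le(s,\Lambda)\,ds,\qquad e=\Lambda\sin\hat\varphi+\varrho'(\hat\psi-\hat\varphi)-\varrho(H-\psi')W,
\]
with equality for $\tau=0$. At fixed $s$,
\[
\sin\hat\psi\;\frac{\partial e}{\partial\Lambda}=\cos(\hat\psi-\hat\varphi)-\frac{\varrho(H-\psi')}{\sin\psi}
=\cos(\hat\psi-\hat\varphi)-\cos\rho+\frac{\sin^2\rho}{\cos\rho}.
\]
Now $\cos\hat\varphi=\cos\rho\cos\hat\psi$. Hence $\sin\hat\varphi\ge\sin\hat\psi$, and $\cos(\hat\psi-\hat\varphi)\ge\cos\rho$. So $e$ is strictly increasing in $\Lambda$, and $E(\Sigma,\tau)>E(\Sigma,0)$ unless $\tau$ is constant. Theorem \ref{t:BY}(a) gives the last assertion.
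\end{proof}

\appendix
\section{Proof of Lemma \ref{l:shadow}}

The curvature of $\hat\sigma$ is
\begin{equation}\label{Khat}
\widehat K=\Lambda^{-2}K+\Lambda^{-4}\det\nabla^2\tau .
\end{equation}
If it is positive, then $|\nabla^2\tau|^2=(\Delta\tau)^2-2\det\nabla^2\tau\le(\Delta\tau)^2+2K\Lambda^2$. This is the first inequality in \eqref{hess}.

Let $d$ be the Euclidean diameter of $\widehat\Sigma$. Among the plane sections perpendicular to a diameter, one bisects the $\sigma$-area. By the isoperimetric inequality and $\hat\sigma\ge\sigma$, its length is at least $c$, so it has a chord of length at least $c/\pi$. Projecting onto a plane parallel to this chord and to the diameter shows that $A\ge cd/2\pi$. Hence $G\le4\pi d\le CA$.

To prove \eqref{fenchel}, put $t=\tau+\ell$, $\varepsilon=\sqrt\delta$, $m=|dt|_{\hat\sigma}$ and $S=|\widehat\nabla^2t|_{\hat\sigma}$. Then $m$ differs from $|\nabla\tau|/\Lambda$ by at most $\delta$. Moreover,
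\[
\widehat\nabla^2t=\nabla^2\ell+\Lambda^{-2}(1-\nabla\tau\cdot\nabla\ell)\nabla^2\tau ,
\]
so \eqref{hess} gives
\begin{equation}\label{S}
\int_{\widehat\Sigma}S\le C\delta\int_\Sigma(\Lambda+|\Delta\tau|)+C\int_\Sigma\Big(1+\frac{|\Delta\tau|}\Lambda\Big).
\end{equation}
Let $\gamma$ be a component of a regular level set of $t$, with $\hat\sigma$-unit tangent $e$ and $\hat\sigma$-arclength $\hat s$. There are three cases.

\emph{Case 1: $\min_\gamma m\ge1-3\varepsilon$.} As a space curve, $\gamma$ has curvature at most $\hat h(e,e)+S/m$. By Fenchel's theorem,
\[
2\pi\le\int_\gamma\Big[\frac{m\,\hat h(e,e)}{1-3\varepsilon}+\frac Sm\Big]d\hat s .
\]

\emph{Case 2: $\min_\gamma m<1-3\varepsilon$ and $\max_\gamma m>1-2\varepsilon$.} Since $|e(m)|\le S$ and $m\le2$,
\[
2\pi\le\frac C\varepsilon\int_\gamma\frac Sm\,d\hat s .
\]

\emph{Case 3: $\max_\gamma m\le1-2\varepsilon$.} Then $|\nabla\tau|/\Lambda\le1-\varepsilon$, so $\Lambda^2\le1/\varepsilon$ on $\gamma$. Fenchel's theorem for a fixed embedding of $\Sigma$ in $\R^3$ gives, in terms of $\sigma$-arclength,
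\[
2\pi\le C\int_\gamma\Big(1+\frac{|\nabla^2t|}{|\nabla t|}\Big)ds .
\]

Sum over the components and integrate over the levels. By the coarea formula and the identity $m^2\hat h(e,e)=\widehat P(dt,dt)$,
\[
2\pi\cV(t)\le\frac1{1-3\varepsilon}\int_{\widehat\Sigma}\widehat P(dt,dt)+\frac C\varepsilon\int_{\widehat\Sigma}S+C\int_{\{\Lambda^2\le1/\varepsilon\}}\big(|\nabla t|+|\nabla^2t|\big).
\]
The first term is at most $D+C\varepsilon G\le D+C\varepsilon A$. The second is controlled by \eqref{S}. By \eqref{hess}, the third is at most $C_\delta\int(1+|\Delta\tau|/\Lambda)$. This proves \eqref{fenchel}. \qed

\end{document}
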